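\documentclass[11pt]{article}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\brak}[1]{\langle\![ #1 ]\!\rangle}
\newcommand{\tset}[1]{[\![#1]\!]}
\newcommand{\X}{\mathsf{X}}
\newcommand{\U}{\,\mathsf{U}\,}
\newcommand{\G}{\mathsf{G}}
\newcommand{\gass}{\triangleright}
\newcommand{\Agt}{\mathsf{Agt}}
\newcommand{\At}{\mathsf{At}}
\newcommand{\at}{\mathsf{at}}
\newcommand{\ag}{\mathsf{ag}}
\newcommand{\supp}{\mathsf{supp}}
\newcommand{\out}{\mathsf{out}}
\newcommand{\fin}{\mathsf{fin}}
\newcommand{\now}{\mathsf{now}}
\newcommand{\unf}{\mathsf{unfold}}
\newcommand{\ind}{\mathsf{ind}}
\newcommand{\Ax}{\mathsf{Ax}}
\newcommand{\cga}{\textsf{TLCGA}}
\newcommand{\one}{\mathbf{1}}

\title{A short completeness proof for the temporal logic\\ of coalitional goal assignments}
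\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of soundness and completeness for Enqvist and Goranko's Temporal Logic of Coalitional Goal Assignments (\cga). The satisfying model is finite and is defined in a single step: finitely many maximal consistent sets are placed on a cycle, and each transition leads to the nearest earlier one of the required kind. The game at each state is obtained by considering minimal goal assignments. We also show that the axiom (Merge) has to be strengthened. The system as printed is complete exactly when there are at most two agents. Adding one valid special case of a principle that the original proof relies on makes it complete for any number of agents.
\end{abstract}

\section{Introduction}

Coalition Logic \cite{Pauly} and the Alternating-time temporal logic \textsf{ATL} \cite{AHK} describe what one coalition can enforce against all other agents. The logic \cga\ of Enqvist and Goranko \cite{EG} describes what many, possibly overlapping, coalitions can enforce with the same strategy profile. Its formula $\brak{\gamma}$ asserts the existence of a profile under which every coalition $C$ achieves its temporal goal $\gamma(C)$, whatever the agents outside $C$ do.

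The main theorem of \cite{EG} is the completeness of an axiomatic system, here called $\Ax$. Its proof puts formulae into normal form, establishes one-step completeness, and builds an infinite tree model as a limit of finite networks, whose defects are pushed to the leaves and repaired there. Finite models are obtained afterwards, from a theorem on coalgebraic $\mu$-calculi. We show that a much more direct construction suffices.

The statement needs one correction. The proof in \cite{EG} relies on merging goal assignments by a principle (Merge$'$), which is presented there as a consequence of the axiom (Merge). It is not a consequence, and in full generality it is not valid. What is needed is a valid special case, which we call (Union): nexttime goal assignments that involve disjoint sets of agents can be realised together. We write $\Ax^*$ for $\Ax$ with (Union). All our statements about \cite{EG} refer to its arXiv text.

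\paragraph{Main contributions.}
\begin{itemize}
\item A proof that $\Ax^*$ is sound and complete for the whole of \cga, and that every finite consistent set has a finite model (Proposition~\ref{p:sound} and Theorem~\ref{t:main}). It assumes no result of \cite{EG}, and uses no normal forms, networks, defects or limit constructions.
\item A proof that the correction is exactly what is required (Proposition~\ref{p:union}). With at most two agents, $\Ax$ and $\Ax^*$ have the same theorems. With three or more agents, $\Ax$ is incomplete, and every complete extension of it derives all theorems of $\Ax^*$. This is not used in the completeness proof.
\end{itemize}

\paragraph{Related work and results.}
The closest work is \cite{EG}, which extends the nexttime logic of \cite{GE} and contains the only earlier completeness argument for \cga\ that we know. The axioms, the unfolding formulae and the fixpoint characterizations come from there; we reprove the last in condensed form. So does the idea of a game in which agents vote for goal assignments and deviations are supplied by the axiom (Case). Addition modulo a fixed number, as a way to give any single agent control of the outcome, goes back to Pauly \cite{Pauly}. Our simplification of this step is to pass to a \emph{minimal} goal assignment. That replaces the choice functions and the iterated strengthenings of \cite{EG}.

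Applying an induction rule to a disjunction of atoms is the method of Kozen and Parikh \cite{KP}, and is also used in \cite{EG}. Serving eventualities in cyclic order is due to Emerson and Halpern \cite{EH}; see Goranko and van Drimmelen \cite{GD} for \textsf{ATL}. Related devices are the foci of Lange and Stirling \cite{LS} and the time-outs of Hausmann, Schr\"oder and Egger \cite{HSE}. Our cyclic model is a compressed form of these ideas, in which the position of a state records both the eventuality being served and its rank. Schr\"oder and Venema \cite{SV} prove a general completeness theorem for flat coalgebraic fixpoint logics, by showing that fixpoints in the Lindenbaum algebra are constructive. We need neither that theorem nor constructivity.

\paragraph{Structure of the paper.}
Section~\ref{s:prelim} recalls the logic and Section~\ref{s:fix} its fixpoint characterizations. Section~\ref{s:ax} presents the axioms and proves soundness and one-step completeness. Section~\ref{s:comp} proves completeness, and Section~\ref{s:end} concludes. The appendix shows that (Union) cannot be omitted.

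\section{Preliminaries and background}\label{s:prelim}

\subsection{Concurrent game models, plays, strategies}

Fix a finite non-empty set $\Agt$ of agents and a countably infinite set of atomic propositions. A \textbf{coalition} is any subset of $\Agt$. A \textbf{game form} over a set $O$ gives each agent a non-empty set of actions, and gives each action profile $\zeta$ an outcome $\out(\zeta)\in O$. We write $\zeta\sim_C\zeta'$ if the two profiles agree on $C$. A \textbf{concurrent game model} consists of a non-empty set $S$ of states, a valuation, and a game form over $S$ at each state $s$, with outcomes written $\out(s,\zeta)$. These outcomes are the \textbf{successors} of $s$.

A \textbf{play} is an infinite sequence $s_0\zeta_0s_1\zeta_1\dots$ with $s_{i+1}=\out(s_i,\zeta_i)$. A \textbf{history} is an initial segment of a play that ends in a state. A \textbf{strategy profile} $\Sigma$ maps each history to an action profile at its last state. Thus, as in \cite{EG}, strategies may depend on past actions as well as past states. A \textbf{$(\Sigma,C)$-play} is a play with $\zeta_i\sim_C\Sigma(s_0\zeta_0\dots s_i)$ for all $i$. Note that a $(\Sigma,C)$-play is also a $(\Sigma,D)$-play for every $D\subseteq C$.

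\subsection{Syntax and semantics of \cga}

Formulae $\varphi$ and goals $\theta$ are given by
\[
\varphi::=p\mid\top\mid\neg\varphi\mid\varphi\wedge\varphi\mid\varphi\vee\varphi\mid\brak{\gamma},
\qquad
\theta::=\X\varphi\mid\varphi\U\varphi\mid\G\varphi,
\]
where $\gamma$ is a \textbf{goal assignment}, that is, a map from coalitions to goals. The goal $\X\top$ is \textbf{trivial}. The \textbf{support} $\supp(\gamma)$ is the set of coalitions with non-trivial goals, and $\ag(\gamma):=\bigcup\supp(\gamma)$. We write an assignment by listing its non-trivial goals, as in $C_1\gass\theta_1,\dots,C_n\gass\theta_n$, and measure the length of formulae accordingly. The assignment with empty support is $\gamma^\top$, and $\brak{\gamma^\top}$ is identified with $\top$. The result of changing the goal of $C$ to $\theta$ is $\gamma[C\gass\theta]$.

Goals $\alpha\U\beta$ and $\G\chi$ are \textbf{long-term}. A \textbf{part} of $\gamma$ is obtained by making some goals trivial. We use three kinds of parts:
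\begin{itemize}
\item $\gamma\setminus C$ keeps all goals except that of $C$;
\item $\gamma|_C$ keeps the goals of the subsets of $C$;
\item $\gamma^C$ keeps the long-term goals of the subsets of $C$.
\end{itemize}
We call $\gamma$ \textbf{nexttime} if it has no long-term goals, and \textbf{long-term} if its support is non-empty and all its non-trivial goals are long-term. A long-term assignment has \textbf{type} $\mathsf U$ if some goal is of the form $\alpha\U\beta$, and \textbf{type} $\G$ otherwise.

Goals are evaluated on the state sequence of a play as in linear temporal logic. A profile $\Sigma$ \textbf{witnesses} $\gamma$ at $s$ if, for each $C$, every $(\Sigma,C)$-play from $s$ satisfies $\gamma(C)$. The formula $\brak{\gamma}$ is true at $s$ if some profile witnesses $\gamma$ there. For nexttime $\gamma$ only the first action profile $\Sigma(s)$ matters, and we call it a witness too. The set of states where $\varphi$ is true is $\tset{\varphi}$. A set $Z$ of states written inside a formula stands for a fresh proposition true exactly on $Z$.

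\section{Fixpoint characterizations of goal assignments}\label{s:fix}

\begin{definition}[\cite{EG}]
Let $\gamma$ be a goal assignment. If $C$ is the union of a non-empty subfamily of $\supp(\gamma)$, put
\[
\Delta\gamma(C):=\X\Big(\bigwedge\{\varphi\mid\gamma(D)=\X\varphi,\ D\in\supp(\gamma),\ D\subseteq C\}\wedge\brak{\gamma^C}\Big).
\]
For other $C$ let $\Delta\gamma(C)$ be trivial. Put
\begin{align*}
\fin(\gamma)&:=\bigvee\{\beta\wedge\brak{\gamma\setminus C}\mid\gamma(C)=\alpha\U\beta\},\\
\now(\gamma)&:=\bigwedge\{\alpha\mid\alpha\U\beta\text{ is a goal of }\gamma\}\wedge\bigwedge\{\chi\mid\G\chi\text{ is a goal of }\gamma\},\\
\unf(\gamma)&:=\fin(\gamma)\vee\big(\now(\gamma)\wedge\brak{\Delta\gamma}\big),
\end{align*}
and, for long-term $\gamma$,
\[
\ind(\gamma,\psi):=\fin(\gamma)\vee\big(\now(\gamma)\wedge\brak{\Delta\gamma[\ag(\gamma)\gass\X\psi]}\big).
\]
Empty conjunctions and disjunctions are dropped where redundant.
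\end{definition}

For long-term $\gamma$ we have $\gamma^{\ag(\gamma)}=\gamma$, so $\unf(\gamma)=\ind(\gamma,\brak{\gamma})$.

\begin{lemma}\label{l:fix}
In every model, and for every set $Z$ of states:
\begin{enumerate}
\item[(a)] $\tset{\brak{\gamma}}=\tset{\unf(\gamma)}$;
\item[(b)] if $\gamma$ has type $\mathsf U$ and $\tset{\ind(\gamma,Z)}\subseteq Z$, then $\tset{\brak{\gamma}}\subseteq Z$;
\item[(c)] if $\gamma$ has type $\G$ and $Z\subseteq\tset{\ind(\gamma,Z)}$, then $Z\subseteq\tset{\brak{\gamma}}$.
\end{enumerate}
\end{lemma}

\begin{proof}
\textbf{(a), left to right.} Let $\Sigma$ witness $\gamma$ at $s$, and let $\fin(\gamma)$ be false at $s$. Since $\Sigma$ witnesses each $\gamma\setminus C$, no goal $\alpha\U\beta$ of $\gamma$ has $\beta$ true at $s$. Hence $\now(\gamma)$ is true at $s$. Let $\zeta\sim_C\Sigma(s)$ and $t=\out(s,\zeta)$, and put $\Sigma'(h):=\Sigma(s\zeta h)$ for histories $h$ from $t$. For $D\subseteq C$, prefixing $s\zeta$ to a $(\Sigma',D)$-play from $t$ gives a $(\Sigma,D)$-play. So $\Sigma'$ witnesses $\gamma^C$ at $t$, and $\varphi$ is true at $t$ whenever $\gamma(D)=\X\varphi$ with $D\subseteq C$. Thus $\Sigma(s)$ witnesses $\Delta\gamma$.

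\textbf{(b).} Suppose $\Sigma$ witnesses $\gamma$ at some $s\notin Z$. Then $\ind(\gamma,Z)$ is false at $s$, hence so is $\fin(\gamma)$, and the previous paragraph applies. So $\Sigma(s)$ witnesses $\Delta\gamma$ but not $\Delta\gamma[\ag(\gamma)\gass\X Z]$. Therefore some $\zeta\sim_{\ag(\gamma)}\Sigma(s)$ leads to a state $t\notin Z$, where $\Sigma'$ witnesses $\gamma$. Repeating this gives a $(\Sigma,\ag(\gamma))$-play on which no goal $\alpha\U\beta$ ever has $\beta$ true. This contradicts the choice of $\Sigma$.

\textbf{(a), right to left.} If $\gamma(C)=\alpha\U\beta$ and $\beta$ is true at $s$, any witness of $\gamma\setminus C$ witnesses $\gamma$. Suppose instead that $\now(\gamma)$ is true at $s$ and $\zeta_s$ witnesses $\Delta\gamma$. Let $\Sigma$ prescribe $\zeta_s$ first. If $\zeta$ is actually played, leading to $t$, let $K$ be the union of all $C\in\supp(\gamma)$ with $\zeta\sim_C\zeta_s$. If there is no such $C$, continue arbitrarily. Otherwise $\zeta\sim_K\zeta_s$, so the argument of $\Delta\gamma(K)$ is true at $t$, and $\Sigma$ continues as a witness of $\gamma^K$ at $t$. On a $(\Sigma,C)$-play with $C\in\supp(\gamma)$ we have $C\subseteq K$. So a nexttime goal of $C$ is met at $t$. A long-term goal of $C$ holds from $t$ on, and hence from $s$ on, by $\now(\gamma)$.

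\textbf{(c).} Every $s\in Z$ satisfies $\now(\gamma)$ and has a witness $\zeta_s$ of $\Delta\gamma[\ag(\gamma)\gass\X Z]$. Define $\Sigma$ as in the previous paragraph, with one change: when $K=\ag(\gamma)$, the new state $t$ lies in $Z$, and we restart the procedure with $\zeta_t$. Let $\gamma(C)=\G\chi$. A $(\Sigma,C)$-play from $s\in Z$ either stays in $Z$ forever, or stays in $Z$ until $\Sigma$ switches to a witness of some $\gamma^K$ with $C\subseteq K$. In both cases it satisfies $\G\chi$.
\end{proof}

\section{Axiomatization and one-step completeness}\label{s:ax}

\subsection{The axiomatic systems}

The system $\Ax$ of \cite{EG} adds the following to classical propositional logic with Modus Ponens.
\begin{description}
\item[(Triv)] $\brak{\gamma^\top}$.
\item[(Safe)] $\neg\brak{\Agt\gass\X\bot}$.
\item[(Merge)] $\bigwedge_i\brak{C_i\gass\theta_i}\to\brak{C_1\gass\theta_1,\dots,C_n\gass\theta_n}$, for pairwise disjoint $C_i$.
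\item[(GrandCoalition)] $\brak{\gamma}\to\brak{\gamma[\Agt\gass\X(\varphi\wedge\psi)]}\vee\brak{\gamma[\Agt\gass\X(\varphi\wedge\neg\psi)]}$, if $\gamma(\Agt)=\X\varphi$.
\item[(Case)] $\brak{\gamma}\to\brak{\gamma[C\gass\X(\varphi\wedge\psi)]}\vee\brak{\gamma|_C[\Agt\gass\X\neg\psi]}$, if $\gamma(C)=\X\varphi$.
\item[(Con)] $\brak{\gamma}\to\brak{\gamma[C\gass\X(\varphi\wedge\psi)]}$, if $\gamma(C)=\X\varphi$ and $\gamma(D)=\X\psi$ for some $D\subseteq C$.
\item[(Fix)] $\brak{\gamma}\leftrightarrow\unf(\gamma)$.
\item[(G-Mon)] From $\varphi\to\psi$ infer $\brak{\gamma[C\gass\X\varphi]}\to\brak{\gamma[C\gass\X\psi]}$.
\item[(R-Ind)] From $\ind(\gamma,\varphi)\to\varphi$ infer $\brak{\gamma}\to\varphi$, for $\gamma$ of type $\mathsf U$.
\item[(R-CoInd)] From $\varphi\to\ind(\gamma,\varphi)$ infer $\varphi\to\brak{\gamma}$, for $\gamma$ of type $\G$.
\end{description}
The system $\Ax^*$ has one more scheme.
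\begin{description}
\item[(Union)] $\brak{\gamma}\wedge\brak{\delta}\to\brak{\gamma\oplus\delta}$, for nexttime $\gamma,\delta$ with $\ag(\gamma)\cap\ag(\delta)=\emptyset$ and with $\emptyset$ in neither support.
\end{description}
Here $\gamma\oplus\delta$ lists the non-trivial goals of both assignments. Derivability $\vdash$ and consistency refer to $\Ax^*$.

\begin{proposition}[Soundness]\label{p:sound}
Every theorem of $\Ax^*$ is valid.
\end{proposition}

\begin{proof}
Lemma~\ref{l:fix} covers (Fix), (R-Ind) and (R-CoInd). The cases of (Triv), (Safe), (Con) and (G-Mon) are immediate. (GrandCoalition) holds because there is exactly one $(\Sigma,\Agt)$-play from each state. For (Merge) and (Union), let each agent follow the witness of the conjunct in which it occurs, if any. For (Case), let $\Sigma$ witness $\gamma$ at $s$ but not the first disjunct. Then some $\zeta\sim_C\Sigma(s)$ leads to a state falsifying $\psi$. Changing $\Sigma(s)$ to $\zeta$ leaves the strategies of $C$ intact, and gives a witness of the second disjunct.
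\end{proof}

The principle (Merge$'$) of \cite{EG} is $\bigwedge_{a\in\Agt}\brak{f(a)}\to\brak{\mathsf{merge}(f)}$. Here each $f(a)$ is a goal assignment, and $\mathsf{merge}(f)(C)$ is the common value of the $f(a)(C)$ for $a\in C$, if $C\neq\emptyset$ and there is such a value, and is trivial otherwise. We get (Union) by taking $f(a)=\gamma$ for $a\in\ag(\gamma)$ and $f(a)=\delta$ for the other agents. Hence our completeness theorem implies that of $\Ax$ with (Merge$'$). That system, however, is unsound. If there are two agents, with $a$ choosing the next value of $p$ and $b$ that of $q$, then (Merge$'$) fails for
\[
f(a)=\big(\{a\}\gass\X p,\ \{a,b\}\gass\X\neg(p\wedge q)\big),\qquad
f(b)=\big(\{b\}\gass\X q,\ \{a,b\}\gass\X\neg(p\wedge q)\big).
\]
The next proposition is proved in the appendix.

\begin{proposition}\label{p:union}
If $|\Agt|\le2$, then $\Ax$ derives every instance of \textup{(Union)}. If $|\Agt|\ge3$, then it does not, and so $\Ax$ is incomplete.
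\end{proposition}

\subsection{Atoms and plans}

Fix a finite set $\Phi$ of formulae. We abbreviate `maximal consistent set of formulae' to MCS. By Lindenbaum's lemma, a formula is derivable iff it belongs to every MCS. The \textbf{atom} of an MCS $\Gamma$ is $\at(\Gamma):=\Gamma\cap\Phi$, and $\At$ is the finite, non-empty set of all atoms. For $Y\subsetneq\At$ put
\[
\widehat Y:=\bigvee_{A\in Y}\Big(\bigwedge A\wedge\bigwedge\{\neg\varphi\mid\varphi\in\Phi\setminus A\}\Big),
\]
and put $\widehat{\At}:=\top$. Then $\widehat Y\in\Gamma$ iff $\at(\Gamma)\in Y$. So Boolean operations on sets of atoms match the connectives up to provable equivalence, and every Boolean combination of members of $\Phi$ is provably equivalent to some $\widehat Y$. By (G-Mon), provably equivalent formulae are interchangeable as arguments of nexttime goals.

A \textbf{plan} is a map $g$ from coalitions to subsets of $\At$. We identify it with the nexttime assignment $C\mapsto\X\widehat{g(C)}$, and use the notations $g|_C$ and $g[C\gass Y]$ accordingly. The trivial plan $\one$ has constant value $\At$. Plans are ordered by pointwise inclusion. In a game form over $\At$, a profile $\zeta$ \textbf{forces} $g$ if $\out(\zeta')\in g(C)$ for all $C$ and all $\zeta'\sim_C\zeta$.

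\subsection{One-step completeness}

\begin{theorem}[One-step completeness]\label{t:one}
For every MCS $\Gamma$ there is a finite game form $\mathcal G(\Gamma)$ over $\At$ such that, for every plan $g$, we have $\brak{g}\in\Gamma$ iff some action profile forces $g$.
\end{theorem}

\begin{proof}
Call $g$ \textbf{good} if $\brak{g}\in\Gamma$. There are finitely many plans, so below every good plan lies a minimal good plan. The axioms give three facts.
\begin{enumerate}
\item[(P1)] The plan $\one$ is good, and every plan above a good plan is good.
\item[(P2)] If $g$ is good, then $g(\Agt)\cap g(C)\neq\emptyset$ for every $C$.
\item[(P3)] Let $h$ be a minimal good plan. Then $h|_C[\Agt\gass\{B\}]$ is good for every $C$ and every $B\in h(C)$. Moreover, $h(\Agt)$ is a singleton.
\end{enumerate}
Fact (P1) is (Triv) and (G-Mon). If (P2) failed, then (Con) and (P1) would make $\one[\Agt\gass\emptyset]$ good, against (Safe). For (P3), apply (Case) with $\psi=\neg\widehat{\{B\}}$. One of the plans
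\[
h[C\gass h(C)\setminus\{B\}]\qquad\text{and}\qquad h|_C[\Agt\gass\{B\}]
\]
is good, and minimality excludes the first. Taking $C=\Agt$ and $B\in h(\Agt)$, which exists by (P2), minimality also gives $h(\Agt)=\{B\}$.

\paragraph{The game.}
Identify $\At$ with a cyclic group. An action is a pair consisting of a good plan, the agent's \emph{vote}, and an element of $\At$, the agent's \emph{bid}. For a profile $\zeta$, define a plan $m_\zeta$ by
\[
m_\zeta(C):=\begin{cases}g(C)&\text{if $C\neq\emptyset$ and all members of $C$ vote for the same plan $g$,}\\ \At&\text{otherwise.}\end{cases}
\]
This plan is good. Indeed, partition the agents by their votes. Restricting each vote to the non-empty subsets of its block gives a good plan by (P1), and (Union) combines these plans into $m_\zeta$.

Call an atom $B$ \textbf{admissible} for $\zeta$ if $B\in m_\zeta(\Agt)$ and $m_\zeta[\Agt\gass\{B\}]$ is good. Such an atom exists: take a minimal good $h\le m_\zeta$ and let $h(\Agt)=\{B\}$. Let $\out(\zeta)$ be the sum of the bids if that sum is admissible for $\zeta$, and any admissible atom otherwise.

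\paragraph{Good plans are forced.}
Let everyone vote for the good plan $g$ in $\zeta$. Let $\zeta'\sim_C\zeta$ and $B=\out(\zeta')$. If $C\neq\emptyset$, then $m_{\zeta'}(C)=g(C)$. This set contains $B$, by the definition of admissibility if $C=\Agt$, and by (P2) applied to $m_{\zeta'}[\Agt\gass\{B\}]$ otherwise. If $C=\emptyset$, note that $\one[\emptyset\gass g(\emptyset)]$ and $\one[\Agt\gass\{B\}]$ are good by (P1). Combining them by (Merge) and applying (P2) gives $B\in g(\emptyset)$.

\paragraph{Forced plans are good.}
Let $\zeta$ force $g$, and take a minimal good plan
\[
h\le m_\zeta[\Agt\gass\{\out(\zeta)\}].
\]
By (P1) it suffices to show $h\le g$. First, $h(\Agt)\subseteq\{\out(\zeta)\}\subseteq g(\Agt)$. Now let $C\neq\Agt$ and $B\in h(C)$. Define $\zeta'\sim_C\zeta$ by letting the agents outside $C$ vote for $\one$ and bid so that the sum of all bids is $B$. Then $m_{\zeta'}=m_\zeta|_C\ge h|_C$ and $m_{\zeta'}(\Agt)=\At$. By (P3) and (P1), $B$ is admissible for $\zeta'$. Hence $B=\out(\zeta')\in g(C)$.
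\end{proof}

\section{Completeness of \cga}\label{s:comp}

Let $\Theta$ be a finite consistent set. From now on $\Phi$ is the least set that contains $\Theta$ and $\brak{\Agt\gass\G\top}$, is closed under subformulae, and contains $\brak{\delta}$ whenever it contains $\brak{\gamma}$ and $\delta$ is a part of $\gamma$. This set is finite, since a part of $\gamma$ has no non-trivial goals other than those of $\gamma$. The extra formula only ensures that there is at least one eventuality below.

\subsection{Eventualities}

Each long-term $\gamma$ with $\brak{\gamma}\in\Phi$ determines an \textbf{eventuality} $e$ and an operator $F$ on formulae:
\[
\begin{array}{lll}
e:=\brak{\gamma}, & F(\psi):=\ind(\gamma,\psi), & \text{if $\gamma$ has type $\mathsf U$;}\\[2pt]
e:=\neg\brak{\gamma}, & F(\psi):=\neg\ind(\gamma,\neg\psi), & \text{if $\gamma$ has type $\G$.}
\end{array}
\]
Whether $e$ belongs to an MCS depends only on its atom. For both types, (G-Mon), (Fix) and the relevant induction rule give:
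\begin{enumerate}
\item[(E1)] if $\vdash\psi\to\psi'$, then $\vdash F(\psi)\to F(\psi')$;
\item[(E2)] $\vdash e\leftrightarrow F(e)$;
\item[(E3)] if $\vdash F(\psi)\to\psi$, then $\vdash e\to\psi$.
\end{enumerate}
In any model, put $f(Z):=\tset{F(Z)}$. Then:
\begin{enumerate}
\item[(E4)] $\tset{e}$ is the least set $Z$ with $f(Z)\subseteq Z$;
\item[(E5)] if $s\in f(Z)$ and every successor of $s$ that lies in $Z$ also lies in $Z'$, then $s\in f(Z')$.
\end{enumerate}
Here (E4) is Lemma~\ref{l:fix}, with complements taken for type $\G$. Property (E5) holds because $Z$ occurs in $F(Z)$ just once, positively, and is evaluated only at successors.

\begin{definition}
Given an eventuality $e$ and a sequence $\Gamma_0,\Gamma_1,\dots$ of MCSs, put
\[
\rho_s:=\widehat{Y_s},\qquad\text{where } Y_s:=\{\at(\Gamma_t)\mid t<s,\ e\in\Gamma_t\}.
\]
The sequence is \textbf{ordered for $e$} if $F(\rho_s)\in\Gamma_s$ whenever $e\in\Gamma_s$.
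\end{definition}

\begin{lemma}\label{l:order}
For each eventuality $e$ there is a sequence of MCSs that is ordered for $e$ and in which every atom occurs exactly once.
\end{lemma}

\begin{proof}
Take a longest sequence $\Gamma_0,\dots,\Gamma_{k-1}$, possibly empty, that is ordered for $e$, has pairwise distinct atoms, and consists of MCSs containing $e$. Then $\vdash\rho_k\to e$, so $\vdash F(\rho_k)\to e$ by (E1) and (E2). An MCS containing $F(\rho_k)$ but not $\rho_k$ could therefore be appended to the sequence. Hence $\vdash F(\rho_k)\to\rho_k$, and (E3) gives $\vdash e\to\rho_k$. So an MCS whose atom has not yet occurred does not contain $e$. Append one such MCS for each remaining atom.
\end{proof}

\subsection{The cyclic model}

For each eventuality choose a sequence as in Lemma~\ref{l:order}, called its \textbf{block}. Place the blocks one after another around a cycle. The states of the model $\mathcal M$ are the positions on this cycle. We write $\Gamma_s$ for the MCS at position $s$, and put
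\[
[\varphi]:=\{s\mid\varphi\in\Gamma_s\}.
\]
The valuation of $p$ is $[p]$. The game form at $s$ is $\mathcal G(\Gamma_s)$, with each outcome $B$ replaced by
\begin{center}
\emph{the first of the positions $s-1,\ s-2,\ \dots$ around the cycle whose atom is $B$.}
\end{center}
Such a position exists, since every block contains every atom.

Let $\delta$ be a nexttime assignment with $\delta(C)=\X\psi_C$, where each $\psi_C$ is a Boolean combination of members of $\Phi$. Then $\brak{\delta}$ is provably equivalent to $\brak{g}$ for a plan $g$, and Theorem~\ref{t:one} says that
\begin{equation}\label{e:step}
s\in[\brak{\delta}]\iff\text{there is $\zeta$ with }\out(s,\zeta')\in[\psi_C]\text{ for all $C$ and all }\zeta'\sim_C\zeta.
\end{equation}

\begin{lemma}[Truth lemma]\label{l:truth}
In $\mathcal M$ we have $\tset{\varphi}=[\varphi]$ for every $\varphi\in\Phi$.
\end{lemma}

\begin{proof}
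We use induction on the length of $\varphi$. Only $\varphi=\brak{\gamma}$ with $\gamma\neq\gamma^\top$ needs an argument. The formulae $\fin(\gamma)$ and $\now(\gamma)$ are Boolean combinations of shorter members of $\Phi$, so the induction hypothesis applies to them. The same is true of the argument of each goal $\Delta\gamma(C)$, unless $\gamma^C=\gamma$. For the coalitions $C$ on which $\Delta\gamma$ is non-trivial, this exception arises only when $\gamma$ is long-term and $C=\ag(\gamma)$.

\paragraph{Case 1: $\gamma$ is not long-term.}
The induction hypothesis and \eqref{e:step} give $\tset{\unf(\gamma)}=[\unf(\gamma)]$. Now apply Lemma~\ref{l:fix}(a) on the left and (Fix) on the right.

\paragraph{Case 2: $\gamma$ is long-term.}
Let $e,F,f$ be associated with $\gamma$. It suffices to show $\tset{e}=[e]$. In $F(\psi)$ the exceptional goal has been replaced by $\X\psi$ or $\X\neg\psi$. So the induction hypothesis and \eqref{e:step} give
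\begin{equation}\label{e:comm}
[F(\psi)]=f([\psi])\qquad\text{for every Boolean combination $\psi$ of members of $\Phi$.}
\end{equation}
In particular $f([e])=[F(e)]=[e]$ by (E2). Hence $\tset{e}\subseteq[e]$ by (E4).

For the converse, number the positions $0,1,2,\dots$ once around the cycle, starting at the beginning of the block of $e$. \emph{The whole resulting sequence is ordered for $e$.} Within the first block this is Lemma~\ref{l:order}. After that block every atom has occurred, so $\rho_s$ is provably equivalent to $e$, and (E1) and (E2) apply.

We show by induction on $s$ that $s\in[e]$ implies $s\in\tset{e}$. If $s\in[e]$, then $F(\rho_s)\in\Gamma_s$, so $s\in f([\rho_s])$ by \eqref{e:comm}. Let $t$ be a successor of $s$ in $[\rho_s]$. Then $t\in[e]$, and the atom of $t$ occurs among the positions $0,\dots,s-1$. Since transitions go to the nearest earlier occurrence of an atom, $t<s$. Thus $t\in\tset{e}$ by the inner induction hypothesis. By (E5) and (E4), $s\in f(\tset{e})\subseteq\tset{e}$.
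\end{proof}

\subsection{The completeness theorem}

\begin{theorem}[Completeness]\label{t:main}
Every finite $\Ax^*$-consistent set $\Theta$ of \cga-formulae is satisfied in a concurrent game model with finitely many actions and at most $|\Phi|\cdot2^{|\Phi|}$ states. Consequently, the theorems of $\Ax^*$ are exactly the valid formulae.
\end{theorem}

\begin{proof}
Extend $\Theta$ to an MCS. Its atom is the atom of some $\Gamma_s$, so $\Theta\subseteq\Gamma_s$. By Lemma~\ref{l:truth}, $\Theta$ is true at $s$ in $\mathcal M$. There are at most $|\Phi|$ blocks, each of length at most $2^{|\Phi|}$, and every $\mathcal G(\Gamma_s)$ is finite. The last claim follows with Proposition~\ref{p:sound}.
\end{proof}

\section{Concluding remarks}\label{s:end}

The proof rests on two choices. Taking a minimal good plan turns the disjunction in (Case) into a supply of deviations. Sending each transition to the nearest earlier occurrence of an atom lets one model serve all eventualities, each of which is verified by cutting the cycle at its own block.

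The finite model property comes with the construction. For a fixed set of agents, $|\Phi|$ is linear in the length of $\Theta$, so the number of states is singly exponential. The axiom (GrandCoalition) was never used in the completeness proof, and is therefore redundant in $\Ax^*$. We have not addressed the axiomatization of the extension with conjunctions of goals, or of the semantics in which strategies see only past states. Both are left open in \cite{EG}.

\appendix
\section{Appendix: Proof of Proposition \ref{p:union}}

Let $|\Agt|\le2$. In an instance of (Union), either one support is empty, or each support consists of a single one-agent coalition. The instance is then a tautology or an instance of (Merge).

Now let $a,b,c$ be distinct agents, and put $C_p=\{a\}$, $C_q=\{a,b\}$ and $C_r=\{c\}$. We show that $\Ax$ does not derive the following instance of (Union):
\begin{equation}\label{e:bad}
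\brak{C_p\gass\X p,\ C_q\gass\X q}\wedge\brak{C_r\gass\X r}\to\brak{C_p\gass\X p,\ C_q\gass\X q,\ C_r\gass\X r}.
\end{equation}
To do so we define a non-standard notion of truth at an extra point $o$.

Let $P=\{p,q,r\}$, and regard each $v\subseteq P$ as a one-state model in which exactly the members of $v$ are true. In this model, $\brak{\delta}$ is true iff the sequence $vvv\dots$ satisfies all goals of $\delta$. By soundness, all theorems of $\Ax$ are true at every $v$. Put
\[
k(C):=\{y\in P\mid C_y\subseteq C\}.
\]
For $x\in P$, let $k_x$ agree with $k$, except that $k_x(C_x):=k(C_x)\setminus\{x\}$. Each $k_x$ is monotone, and $k_x(\Agt)=P$. Write $u\approx^x_Cv$ if $u$ and $v$ agree on $k_x(C)$. Then $\approx^x_C$ refines $\approx^x_D$ for $D\subseteq C$, and $\approx^x_\Agt$ is equality.

Define truth at $o$ by recursion on formulae. Atomic propositions are false, and the connectives are classical. The formula $\brak{\gamma}$ is true at $o$ iff $\gamma$ has a \emph{witness} $(x,u)$, meaning that
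\[
\text{the sequence $o\,v\,v\,v\dots$ satisfies $\gamma(C)$, for all $C$ and all $v\approx^x_Cu$.}
\]
The two premises of \eqref{e:bad} have witnesses $(r,P)$ and $(p,P)$. The conclusion has none, because $x\notin k_x(C_x)$, so that $(x,u)$ fails for the goal of $C_x$. Hence \eqref{e:bad} is false at $o$. It remains to show, by induction on derivations, that all theorems of $\Ax$ are true at $o$.

\paragraph{Nexttime axioms.}
(Triv), (Safe), (Con) and (GrandCoalition) follow at once from the stated properties of $\approx^x_C$. For (Case), let $(x,u)$ witness $\gamma$ but not the first disjunct. Then some $v\approx^x_Cu$ falsifies $\psi$. Since $v\approx^x_Du$ for all $D\subseteq C$, the pair $(x,v)$ witnesses the second disjunct.

\paragraph{(Merge).}
Let $(x_i,u_i)$ witness $C_i\gass\theta_i$. The sets $k(C_i)$ are pairwise disjoint, so some $u$ agrees with each $u_i$ on $k(C_i)$. Since $C_p$ and $C_q$ overlap, there is $x\in\{p,q\}$ such that $C_x$ is not among the $C_i$. Then $k_x(C_i)=k(C_i)\supseteq k_{x_i}(C_i)$ for all $i$, so $(x,u)$ witnesses the conclusion.

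\paragraph{(Fix).}
Let $(x,u)$ witness $\gamma$, and let $\fin(\gamma)$ be false at $o$. Then no goal $\alpha\U\beta$ has $\beta$ true at $o$, so $\now(\gamma)$ is true there. If $v\approx^x_Cu$, then $o\,v\,v\dots$ satisfies $\gamma(D)$ for all $D\subseteq C$. Hence $v$ satisfies the argument of $\Delta\gamma(C)$, and $(x,u)$ witnesses $\Delta\gamma$. Conversely, if $\gamma(C)=\alpha\U\beta$ with $\beta$ true at $o$, every witness of $\gamma\setminus C$ witnesses $\gamma$. If $\now(\gamma)$ is true at $o$, every witness of $\Delta\gamma$ witnesses $\gamma$.

\paragraph{Rules.}
Modus Ponens is clear. The premise of (G-Mon) is a theorem, hence true at every $v$, and so its conclusion is true at $o$. For (R-Ind), the conclusion $\brak{\gamma}\to\varphi$ is a theorem, hence true at every $v$. So at $o$ we have
\[
\brak{\gamma}\ \Rightarrow\ \ind(\gamma,\brak{\gamma})\ \Rightarrow\ \ind(\gamma,\varphi)\ \Rightarrow\ \varphi,
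\]
by (Fix), by this observation, and by the induction hypothesis for the premise. For (R-CoInd) the same argument applies with all implications reversed. \qed

\end{document}
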